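# Fixed-link shortest paths in Monge graphs: an $O(n\log\log n)$ randomized algorithm and a nearly tight deterministic lower bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a Las Vegas algorithm that finds a minimum-weight path with exactly $k$ edges in a concave Monge graph on $n+1$ vertices in $O(n\log\log n)$ expected time, for arbitrary real weights. The best previous bound was $O(n\log n)$, due to Chi and Lian. Randomization is necessary for this improvement: we prove that deterministic algorithms need $\Omega(n\log n/\log\log n)$ edge-weight queries in the worst case. We also improve the deterministic upper bound when $k$ is close to $n$. This determines the deterministic complexity for every pair $(n,k)$ up to a doubly logarithmic factor.

## 1. Introduction

A (concave) *Monge graph* on $0,\dots,n$ has an edge of real weight $w(u,v)$ for every $u<v$, and

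$$w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad(a<b<c<d).\tag{1}$$

The *$k$-link problem* asks for a minimum-weight path from $0$ to $n$ with exactly $k$ edges. The cases $k=1$ and $k=n$ are trivial, so we assume $1<k<n$ and put

$$h=\min\{k-1,\;n-k\}.$$

Weight queries, arithmetic operations and comparisons take constant time. A randomized algorithm may also draw a uniform integer from a range of size at most $n$ in constant time.

### Previous results

Dynamic programming with matrix searching takes $O(nk)$ time [1]. Bein, Larmore and Park [3] added a common charge to all edges and searched for the right charge. Their running time depends on the magnitudes of the weights. For arbitrary real weights, the following deterministic bounds are known.

| Source | Time |
|---|---|
| Aggarwal, Schieber, Tokuyama [2] | $O(n\sqrt{k\log n}+n\log n)$ |
| Schieber [7], for $k=\Omega(\log n)$ | $n\,2^{O(\sqrt{\log k\log\log n})}$ |
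| Wan [8] | $O\big(\sqrt{nk(n-k+1)\log(n-k+1)}\big)$ |
| Chi and Lian [4] | $O(n\log(h+2))$ |

To our knowledge, no faster randomized algorithm and no superlinear query lower bound were known. The $\Omega(n\log n)$ bound in [4] concerns clustering of unsorted points and does not apply to the $k$-link problem.

### New results

**Theorem 1.** A Las Vegas algorithm solves the $k$-link problem in $O(n)$ space and expected time
$$O\big(n+(n-k)\log\log(h+4)\big).$$

**Theorem 2.** A deterministic algorithm solves the $k$-link problem in $O(n)$ space and time
$$O\big(n+(n-k)\log(h+2)\big).$$

**Theorem 3.** For all $1<k<n$, every deterministic algorithm that finds an optimal $k$-link path, or only its weight, makes
$$\Omega\left(n+(n-k)\,\frac{\log(h+2)}{\log\log(h+4)}\right)$$
weight queries on some Monge graph.

Theorem 1 replaces the logarithmic factor of [4] by its logarithm, and Theorem 3 shows that no deterministic algorithm can do the same. Theorem 2 is within a factor $O(\log\log(h+4))$ of optimal for every $n$ and $k$. It gives linear time whenever $n-k=O(n/\log n)$, whereas the bound of [4] is linear only for bounded $h$.

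Section 6 of [4] reduces each of the following problems, with $O(n)$ additional work, to one fixed-link instance. Theorem 1 therefore gives:

- expected time $O(n+(n-k)\log\log(h+4))$ for weighted one-dimensional $k$-means and unweighted $k$-medians on sorted input;
- the same bound for a maximum-perimeter $k$-gon on the vertices of a convex $n$-gon, through a prescribed vertex;
- expected time $O(n\log\log(D+4))$ for an optimal binary prefix code with length limit $D$, on sorted weights.

## 2. Tools

For an interval $I=[u,v]$ of vertices, let $|I|=v-u\ge1$. Let $F_I(r)$ be the minimum weight of an $r$-edge path from $u$ to $v$. The *breakpoints* of $I$ are the numbers

$$\Delta_I(r)=F_I(r)-F_I(r+1),\qquad 1\le r<|I|,$$

counted with multiplicity.

A path is *$c$-shortest* if it is shortest between its endpoints after the charge $c$ is added to every edge. Such a path has minimum weight among paths with the same endpoints and edge count. Let $r_I^-(c)$ and $r_I^+(c)$ be the fewest and the most edges on a $c$-shortest path across $I$. We omit the subscript when $I=[0,n]$.

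We use four known facts.

**(T1) Convexity** [3; 8, Lemma 3.3]. The sequence $\Delta_I(r)$ is nonincreasing. Hence
$$r_I^-(c)=1+\#\{r:\Delta_I(r)>c\},\qquad r_I^+(c)=1+\#\{r:\Delta_I(r)\ge c\}.$$
In particular, $r_I^+(c')\le r_I^-(c)$ when $c<c'$.

**(T2) Fixed charge** [6; 9; 8, Section 3]. Given $c$ and $I=[u,v]$, one can compute $r^\pm_{[u,x]}(c)$ for all $u<x\le v$ in $O(|I|)$ time and space. Within the same bounds, one can find a $c$-shortest path across $I$ with any prescribed edge count in $[r_I^-(c),r_I^+(c)]$.

**(T3) One-edge update** [4, Lemma 4.5]. Given an optimal $r$-edge path across $I$ with $r<|I|$, one can find an optimal $(r+1)$-edge path and its weight in $O(|I|)$ time and space.

**(T4) Near-additivity** [4, Lemma 4.6]. For $u<x<v$, every $c$, and either choice of sign,
$$\big|r^\pm_{[u,v]}(c)-r^\pm_{[u,x]}(c)-r^\pm_{[x,v]}(c)\big|\le1.$$

We allow $c=+\infty$ and $c=-\infty$ as shorthand for charges above or below all breakpoints of all intervals. The shortest paths are then the direct edge and the path through all vertices, respectively.

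If $[0,n]$ is cut into $B$ consecutive intervals, called *blocks*, then (T4) gives

$$\Big|r^\pm(c)-\sum_I r_I^\pm(c)\Big|\le B-1.\tag{2}$$

## 3. The randomized algorithm

Call $c$ a *cutoff* if $r^-(c)\le k\le r^+(c)$. Given a cutoff, (T2) solves the problem in linear time.

A *bracket* is a pair $\alpha<\beta$ with $r^+(\beta)<k<r^-(\alpha)$. Its *width* is
$$b=r^-(\alpha)-r^+(\beta),$$
the number of breakpoints of $[0,n]$ in the open interval $(\alpha,\beta)$.

To *test* a charge $c$, compute $r^\pm(c)$. If $c$ is a cutoff, stop. If $r^-(c)>k$, replace $\alpha$ by $\max(\alpha,c)$. If $r^+(c)<k$, replace $\beta$ by $\min(\beta,c)$. A test takes $O(n)$ time and never increases the width.

We will reduce the width from $b$ to $O(b^{3/4})$ in linear time. As in Floyd–Rivest selection [5], we choose two pivots from a random sample, one on each side of the target rank. We have no cheap way to sample the breakpoints of the whole graph, so we sample those of short blocks. By (2), they have almost the same distribution.

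**Lemma 4.** In $O(n)$ time one can find a cutoff or a bracket of width less than $2k^2$.

*Proof.* If $k^2>n$, take $(-\infty,+\infty)$, which has width $n-1$.

Otherwise cut $[0,n]$ into $k$ blocks of nearly equal length. Together they have $n-k\ge k$ breakpoints. Find the $k$th largest of these, $c$, by merging the $k$ sorted lists. Generate each list on demand by (T3), starting from the direct edge. At most $2k$ entries are generated, at cost $O(n/k)$ each. Scanning the list heads at each step costs $O(k^2)=O(n)$ in total.

By (T1), $\sum_I r_I^+(c)\ge2k$ and $\sum_I r_I^-(c)\le2k-1$. By (2), $r^+(c)>k$ and $r^-(c)<3k$. Thus either $c$ is a cutoff, or $(c,+\infty)$ is a bracket of width less than $3k\le2k^2$. ∎

Fix a bracket of width $b\ge b_0:=576^8$; we do not optimize constants. Put $t=\lceil b^{1/4}\rceil$. Let
$$\mu(I)=r_I^-(\alpha)-r_I^+(\beta)$$
be the number of breakpoints of $I$ in $(\alpha,\beta)$.

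**Lemma 5.** In $O(n)$ time one can cut $[0,n]$ into at most $4t^3$ blocks, each with $|I|\le n/t^3+1$ and $\mu(I)\le t+3$.

*Proof.* Put $p(0)=0$, and compute $p(x)=\mu([0,x])$ for all $x\ge1$ by (T2). By (T4),
$$|p(v)-p(u)-\mu([u,v])|\le2\qquad(u<v).$$
In particular, $p(x+1)\le p(x)+2$ and $p(v)\ge p(u)-2$.

Form blocks from left to right. End the block that starts at $u$ at the first $v>u$ for which
$$v=n,\qquad\text{or}\qquad v-u\ge n/t^3,\qquad\text{or}\qquad p(v)-p(u)\ge t.$$
Then $v-u\le n/t^3+1$ and $p(v)-p(u)\le t+1$. Hence $\mu([u,v])\le t+3$.

At most $t^3+1$ blocks satisfy one of the first two conditions. Suppose there are $q$ other blocks. Summing the increments of $p$ gives $qt-2(t^3+1)\le p(n)=b\le t^4$. Thus $q\le2t^3$, and there are at most $4t^3$ blocks. ∎

**Lemma 6.** Given a bracket of width $b\ge b_0$, a randomized procedure returns a cutoff or a bracket of width at most $b$ in $O(n)$ time and space. With probability at least $77/81$, it returns a cutoff or a bracket of width at most $b^{7/8}$.

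*Proof.* Take the blocks of Lemma 5. By (T2), compute for each block the number $\mu(I)$ and a $\beta$-shortest path with $r_I^+(\beta)$ edges.

Let $X$ be the multiset of all block breakpoints in $(\alpha,\beta)$, and let $N=|X|=\sum_I\mu(I)\le n$. For the analysis, write its elements as $x_1\ge\dots\ge x_N$, with ties ordered arbitrarily. Using the initial bracket, put
$$\rho=r^+(\beta),\qquad j=k-\rho,\qquad E=9t^3.$$
Then $0<j<b$, and

$$8E=72t^3\le576\,b^{3/4}\le b^{7/8}.\tag{3}$$

*Ranks in $X$ approximate edge counts.* Two applications of (2) give $|N-b|\le8t^3<E$. Hence $0<N\le2t^4$.

In the same way, for $c\in(\alpha,\beta)$, the number $r^+(c)-\rho$ differs from $\#\{i:x_i\ge c\}$ by less than $E$. Also $r^-(c)-\rho$ differs from $\#\{i:x_i>c\}$ by less than $E$. Therefore

$$r^+(x_i)>\rho+i-E,\qquad r^-(x_i)<\rho+i+E.\tag{4}$$

*Sampling.* List the $N$ pairs $(I,e)$ with $1\le e\le\mu(I)$. The pair $(I,e)$ represents the element $\Delta_I(r_I^+(\beta)+e-1)$ of $X$. Its value is obtained by applying (T3) $e\le t+3$ times to the stored path of $I$.

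Draw $s=t^2$ pairs independently and uniformly, compute their values, and sort them. This takes time
$$O\big(t^2\cdot t\cdot(n/t^3+1)\big)=O(n+t^3)=O(n).$$

*Pivots.* Use the target rank $a=j-2E$ if $j>3E$. Also use the target rank $a=j+2E$ if $j+3E<N$. Each target in use satisfies $1\le a-E$ and $a+E\le N$. For each target $a$, test the $\lceil as/N\rceil$-th largest sampled value. This completes the procedure.

Order the samples by their indices in $X$, and let $x_i$ be the pivot chosen for $a$.

- If $i<a-E$, then at least $as/N$ samples have index below $a-E$.
- If $i>a+E$, then fewer than $as/N$ samples have index at most $a+E$.

In each case a binomial variable with variance at most $s/4$ deviates from its mean by at least $sE/N$. By Chebyshev's inequality, each event has probability at most
$$\frac{N^2}{4sE^2}\le\frac{4t^8}{4t^2\cdot81t^6}=\frac1{81}.$$
So with probability at least $77/81$, every pivot satisfies $|i-a|\le E$. Assume this holds and that no pivot is a cutoff.

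*The new width.* The first pivot has $j-3E\le i\le j-E$. By (4), $r^-(x_i)<k$ and $r^+(x_i)>k-4E$. Since $x_i$ is not a cutoff, $r^+(x_i)<k$. The new upper endpoint $\beta'$ is therefore at most $x_i$, and $r^+(\beta')>k-4E$. If the first target is not used, the same inequality holds because $\rho=k-j\ge k-3E$.

The second pivot has $j+E\le i\le j+3E$. By (4), $r^+(x_i)>k$ and $r^-(x_i)<k+4E$. The new lower endpoint $\alpha'$ is therefore at least $x_i$, and $r^-(\alpha')<k+4E$. If the second target is not used, the same inequality holds because $r^-(\alpha)=\rho+b<\rho+N+E\le k+4E$.

The new width is less than $8E$, and (3) finishes the proof. ∎

**Proposition 7.** The $k$-link problem has a Las Vegas algorithm with expected time $O(n\log\log(k+4))$ and space $O(n)$.

*Proof.* Start with Lemma 4. Repeat Lemma 6 until a cutoff is found or the width is below $b_0$. A successful round finds a cutoff or multiplies $\log b$ by at most $7/8$. Each round succeeds with probability at least $77/81$, whatever happened earlier. The expected number of rounds is therefore $O(\log\log(k+4))$.

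If a cutoff is found, finish by (T2). Otherwise take a $\beta$-shortest path with $r^+(\beta)$ edges and apply (T3) exactly $k-r^+(\beta)<b_0$ times. The output is optimal for all random choices. Only the bracket is kept between rounds, so the space is linear. ∎

## 4. Reduction to $O(n-k)$ vertices

Put $d=n-k$. A $k$-link path is a source-to-sink path that omits exactly $d$ vertices.

**Lemma 8.** If $3d<n$, the $k$-link problem reduces in deterministic $O(n)$ time to a fixed-link problem in a Monge graph with at most $9d+2$ vertices.

*Proof.* For an interior vertex $x$, put
$$\delta(x)=w(x-1,x+1)-w(x-1,x)-w(x,x+1).$$
By linear-time selection, find a set $S$ of $3d$ interior vertices with the smallest values of $\delta$.

*An exchange.* For $u<x<v$, two applications of (1) give
$$w(u,v)-w(u,x)-w(x,v)\ \ge\ w(x-1,v)-w(x-1,x)-w(x,v)\ \ge\ \delta(x).$$
So inserting an omitted vertex $x$ into a path changes its weight by at most $-\delta(x)$.

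Suppose a path omits $d$ vertices, including some $x\notin S$. Insert $x$. Each of the remaining $d-1$ omitted vertices is within distance one of at most three members of $S$. Hence some $y\in S$ has $y-1,y,y+1$ all on the path. Delete $y$. The total change in weight is at most $\delta(y)-\delta(x)\le0$. Repeating the exchange shows that some optimal path omits only vertices of $S$.

*The smaller graph.* Let $H$ be the subgraph induced by $0$, $n$, and all $y-1,y,y+1$ with $y\in S$. Define $\delta_H$ using neighbours in $H$. It agrees with $\delta$ on $S$.

Subtracting a constant from all edges entering an interior vertex $x$ preserves (1). It raises $\delta_H(x)$ by that constant and leaves the other values of $\delta_H$ unchanged. Do this at every interior vertex $x\notin S$ of $H$ so that $\delta_H(x)>\max_{y\in S}\delta(y)$. The exchange above is now strictly improving in $H$. Thus every optimal path of $H$ that omits $d$ vertices omits only vertices of $S$.

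For $Z\subseteq S$, consider the weight of the path omitting $Z$ minus the weight of the path omitting nothing. This difference is a sum over the maximal runs $u+1,\dots,v-1$ of $Z$, with terms
$$w(u,v)-\sum_{x=u}^{v-1}w(x,x+1).$$
Each term is the same in $H$ as in the original graph: the vertices $u,\dots,v$ all belong to $H$, and any adjustment at $v$ cancels. An optimal set of $d$ omitted vertices for $H$ is therefore optimal for the original graph. ∎

**Proof of Theorems 1 and 2.** If $3d<n$, then $h=d$, and Lemma 8 gives an instance with $O(d)$ vertices and $O(h)$ links. Otherwise $n\le3d$ and $k\le2h$, so the original instance already has this form. Solve the instance by Proposition 7 for Theorem 1, and by the algorithm of [4] for Theorem 2. ∎

## 5. The deterministic lower bound

Call $v-u$ the *step* of the edge $(u,v)$. We start with weights that are a convex function of the step. The adversary then *marks* some vertices, giving a reward for entering them with a step in a certain range. It marks only vertices that the algorithm has not queried in that range.

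Marks in a small part of the graph force extra edges there. Since the total number of edges is fixed, the best step changes in the rest of the graph. The adversary uses this to move the best step into a range where few queries have been made, and then repeats.

**Proposition 9.** Let $L,g\ge1$ be integers, and put
$$K=2^{13}L,\qquad k=K^{L+2},\qquad \ell=gk,\qquad n=k\ell.$$
Every deterministic algorithm for the optimal $k$-link path or its weight makes at least $Ln/4096$ queries on some Monge graph on $0,\dots,n$.

We prove this in Sections 5.1–5.4.

### 5.1 The graphs

For $0\le j\le L+1$, put $m_j=K^{j+1}$ and $\lambda_j=\ell/m_j$. These are integers.

Take a complete binary tree of depth $L$. Each node $a$ has a *centre* $y_a$. The root has centre $\ell$. If $a$ has depth $j<L$, its children have centres $y_a+3\lambda_{j+1}$ and $y_a+6\lambda_{j+1}$. A node $a$ of depth $j$ has two *ranges*,
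$$J_a=[y_a-\lambda_j,\;y_a+\lambda_j],\qquad J'_a=[y_a-8\lambda_{j+1},\;y_a+8\lambda_{j+1}].$$
It has six *kinks*: the points $y_a\pm(\lambda_j+1)$ and the four endpoints of its ranges.

The kinks of the two subtrees below $a$ lie in two disjoint intervals. Both intervals are strictly inside $J'_a$ and to the right of $y_a$. Hence all kinks are distinct, and no centre is a kink. All kinks lie in $[1,2\ell]$, and all centres lie in $[\ell,2\ell]$.

Each kink $z$ gets a *strength* $A_z$, and each node $a$ gets a *reward* $R_a$. To define them, go through the nodes in breadth-first order. For a node $a$ of depth $j$, list:

1. the strengths of $y_a\pm(\lambda_j+1)$;
2. the strengths of the endpoints of $J_a$;
3. the reward $R_a$;
4. the strengths of the endpoints of $J'_a$.

Assign strictly decreasing powers of $2n^2$ to the whole list, ending with $1$. Two properties follow.

- Both endpoints of a range are stronger than every kink strictly inside it.
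- $R_a$ exceeds the strength of every kink strictly inside $J_a$, and the reward of every proper descendant of $a$.

Write $x_+=\max(x,0)$ and put
$$f(x)=\sum_z A_z\,(x-z)_+.$$
The *base graph* has weights $f(v-u)$. Given a downward path $a_0,a_1,\dots$ from the root and disjoint vertex sets $M_0,M_1,\dots$ of *marks*, the *marked graph* has weights

$$w(u,v)=f(v-u)-\sum_i R_{a_i}\,\mathbf 1[v\in M_i]\,\mathbf 1[v-u\in J_{a_i}].\tag{5}$$

A path *collects* $v\in M_i$ if it enters $v$ with a step in $J_{a_i}$.

**Lemma 10.** The base graph and all marked graphs are Monge.

*Proof.* By telescoping, (1) follows from the inequalities

$$w(u,v+1)+w(u+1,v)-w(u,v)-w(u+1,v+1)\ge0\qquad(u+1<v<n).\tag{6}$$

Put $x=v-u$. The function $f$ contributes $f(x+1)+f(x-1)-2f(x)$ to the left side. This is $A_x$ if $x$ is a kink and $0$ otherwise. With $J=J_{a_i}$, the $i$th reward term contributes
$$-R_{a_i}\Big(\mathbf 1[v\in M_i]\big(\mathbf 1[x-1\in J]-\mathbf 1[x\in J]\big)+\mathbf 1[v+1\in M_i]\big(\mathbf 1[x+1\in J]-\mathbf 1[x\in J]\big)\Big).$$
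This can be negative only at $x=y_{a_i}\pm(\lambda_i+1)$, where it is at least $-R_{a_i}>-A_x$. Different nodes have different kinks, so (6) holds. ∎

### 5.2 Shortest paths in the base graph

For a centre $y$, define
$$c_y=\sum_{z<y}A_z z,\qquad \varphi_y(x)=\sum_{z<y}A_z(z-x)_++\sum_{z>y}A_z(x-z)_+.$$
The *$y$-cost* of a path is the sum of $\varphi_y$ over its steps, minus any rewards it collects. We have
$$\varphi_y(x)=f(x)+c_y-x\sum_{z<y}A_z.$$
So, between fixed endpoints, the $y$-cost differs by a constant from the weight at charge $c_y$.

A $y$-cost is an integer combination of strengths and rewards. Strengths have coefficients in $[0,n^2]$, and rewards have coefficients in $[-n,0]$. They are distinct powers of $2n^2$, so $y$-costs are compared lexicographically: the largest power whose coefficients differ decides.

Call a $c_y$-shortest path of the base graph *$y$-optimal*. The *span* of a path is the distance between its endpoints. The base graph is translation invariant, so we may define $\rho_y(S)$ as the largest edge count of a $y$-optimal path of span $S$.

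A positive integer $S$ *fits* a range $[z_1,z_2]$ if it is a sum of integers from that range. Equivalently, $rz_1\le S\le rz_2$ for some integer $r$. This holds whenever $S(1/z_1-1/z_2)\ge1$.

**Lemma 11.** Let $Z=[z_1,z_2]$ be a range, and let $y,y'$ be centres in $Z$.

(a) If $S$ fits $Z$, then every $y$-optimal path of span $S$ has all its steps in $Z$.

(b) The edge counts of a $y$-optimal and a $y'$-optimal path of span $S$ differ by at most $S(1/z_1-1/z_2)$.

(c) $\rho_y(S)>S/y-1$.

*Proof.* (a) A path with all steps in $Z$ has coefficient zero on every kink that is not strictly inside $Z$. Any other path has a positive coefficient on $A_{z_1}$ or $A_{z_2}$, and so costs more.

(b) If $S$ fits $Z$, both counts lie in $[S/z_2,S/z_1]$ by (a). Suppose it does not. The least $y$-cost of a base path with span $S$ and $r$ edges is

$$C_y(r)=\sum_{z<y}A_z(rz-S)_++\sum_{z>y}A_z(S-rz)_+.\tag{7}$$

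Convexity gives this as a lower bound. Steps $\lfloor S/r\rfloor$ and $\lceil S/r\rceil$ attain it, because the kinks are integers.

For every $r$, the coefficient of $A_{z_1}$ or $A_{z_2}$ in (7) is positive, and a positive coefficient determines $r$. So two different counts differ in one of these two coefficients. Their comparison is therefore decided by a kink that is not strictly inside $Z$. Such kinks have the same coefficients in $C_y$ and $C_{y'}$. Hence $C_y$ and $C_{y'}$ have the same unique minimizer.

(c) For $1\le r\le S/y$, the first sum in (7) vanishes and the second is nonincreasing in $r$. Thus $\rho_y(S)\ge\lfloor S/y\rfloor$. ∎

We record some estimates for a node $a$ of depth $j<L$. Write $y=y_a$, $m=m_j$ and $\lambda=\lambda_j$, so that $m\lambda=\ell$ and $\ell\le y\le2\ell$. Put
$$\tau=\frac1{y-8\lambda/K}-\frac1{y+8\lambda/K}=\frac{16\lambda/K}{y^2-64\lambda^2/K^2}.$$
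The last denominator lies in $[\ell^2/2,4\ell^2]$, so

$$\frac4{Km\ell}\le\tau\le\frac{32}{Km\ell}.\tag{8}$$

Moreover,

$$\text{every }S\ge8m\ell\text{ fits }J_a,\qquad\text{and every }S\ge n/(2L)\text{ fits }J'_a.\tag{9}$$

For the first claim, $S/(y-\lambda)-S/(y+\lambda)\ge2S\lambda/y^2\ge1$. For the second, $m\le K^L$ gives $S\tau\ge2k/(LKm)\ge2K/L\ge1$.

### 5.3 States of the adversary

Cut $(0,n]$ into $2L$ half-open intervals of equal length, called *slots*. For every $j<L$, their length is a multiple of $64m_j\ell$. A *gap* is an interval between consecutive members of the set consisting of $0$, $n$ and all marks.

A *state of depth $j$* consists of a downward path $a_0,\dots,a_j$ from the root and mark sets $M_0,\dots,M_{j-1}$, possibly empty, with the following two properties.

**(S1)** Each $M_i$ lies in its own slot, which we call *used*. Its marks are at distance at least $8m_i\ell$ from both ends of that slot. The distance between consecutive marks of $M_i$ fits $J_{a_i}$.

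**(S2)** For $y=y_{a_j}$, one can choose a $y$-optimal base path across each gap so that these paths have $k$ edges in total.

Call the concatenation of the paths in (S2) the *reference path*. The root with no marks is a state of depth $0$, because $k$ steps equal to $\ell$ have $\ell$-cost zero.

**Lemma 12.** The reference path collects all marks and is an optimal $k$-link path of the marked graph.

*Proof.* Put $y=y_{a_j}$. This centre lies in every $J_{a_i}$ with $i\le j$. By (S1) and (9), the length of a gap ending at a mark of $M_i$ fits $J_{a_i}$. By Lemma 11(a), the reference path collects that mark.

Let $P$ be a source-to-sink path of least $y$-cost in the marked graph. We show by induction on $i$ that $P$ collects all of $M_i$.

Consider the gaps determined by $M_0,\dots,M_{i-1}$ alone, and let $[u,u']$ be the one containing the slot of $M_i$. By induction, $P$ visits $u$ and $u'$. Suppose it fails to collect some mark of $M_i$. By (S1) and (9), we can replace its part from $u$ to $u'$ by a path through all of $M_i$ with every step in $J_{a_i}$.

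The new part has coefficient zero on every kink not strictly inside $J_{a_i}$. It collects $u'$ if $u'$ is a mark, because the ranges are nested. It collects strictly more marks of $M_i$. The only coefficients that can increase belong to kinks strictly inside $J_{a_i}$ or to rewards of proper descendants of $a_i$. All those powers are smaller than $R_{a_i}$. So the $y$-cost decreases, a contradiction.

Thus $P$ visits every mark. Its $y$-cost is at least the sum of the optimal base costs of the gaps, minus all rewards. The reference path attains this value. It is therefore $c_y$-shortest, and it has $k$ edges. ∎

The next lemma lets the adversary move to either child while avoiding the queried vertices.

**Lemma 13.** Consider a state of depth $j<L$, a child $a'$ of $a_j$, and a set $T$ of at most $n/2048$ vertices. There is a set $M_j$, disjoint from $T$, that extends the state to depth $j+1$ with $a_{j+1}=a'$.

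*Proof.* Put $a=a_j$ and $y'=y_{a'}$, and define $y,m,\lambda,\tau$ as in Section 5.2. Then $y<y'$, and both lie in $J'_a$.

*Candidate marks.* At least $L$ slots are unused. In one of them, at most a $1/1024$ fraction of the vertices belong to $T$. Cut this slot into windows of length $64m\ell$. Call a window *light* if it contains at most $m\ell/8$ vertices of $T$. At least half the windows are light. By (8), the number $Q\ge1$ of light windows satisfies

$$Q\ge\frac{n}{256Lm\ell}=\frac{32n}{Km\ell}\ge n\tau.\tag{10}$$

Put
$$D=\frac m8\Big(y-\frac\lambda2\Big)=\frac{my}8-\frac\ell{16}.$$
This integer fits $J_a$, and $96D\le24m\ell$.

In each light window $(p,p+64m\ell]$, choose $x\in(p+8m\ell,p+32m\ell]$ such that none of
$$x,\ x+D,\ \dots,\ x+96D$$
lies in $T$. This is possible because at most $97m\ell/8$ of the $24m\ell$ choices are excluded. These $97$ vertices are the *candidates* of the window. They are at distance at least $8m\ell$ from its ends.

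List all candidates from left to right. By (9), every prefix of this list satisfies (S1) as a choice of $M_j$. Let $N_i$ be the sum of $\rho_{y'}$ over all gap lengths after the first $i$ candidates are marked. It suffices to find $i$ with $N_i=k$.

There is a kink between $y$ and $y'$, so $c_{y'}>c_y$. By (T1) and (S2), $N_0\le k$. By (T4) in the base graph, $|N_{i+1}-N_i|\le1$. It remains to show that $N_{97Q}\ge k$.

*Marking all candidates.* Let $S_0$ be the length of the old gap containing the chosen slot, and let $r_0$ be its edge count in the reference path. By (9) and Lemma 11(a),
$$r_0\le\frac{S_0}{y-8\lambda/K}\le\frac{S_0}{y'}+S_0\tau.$$
The candidates cut this gap into $96Q$ pieces of length $D$ and $Q+1$ other pieces.

A $y'$-optimal path of span $D$ has all its steps in $J_a$, by Lemma 11(a). It has at least $m/8$ edges, because
$$\Big(\frac m8-1\Big)(y+\lambda)<\frac{my}8+\frac\ell8-y<D.$$
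Hence
$$\rho_{y'}(D)\ge\frac m8=\frac Dy+\frac{\ell}{16y}\ge\frac D{y'}+\frac1{32}.$$
Apply Lemma 11(c) to the other $Q+1$ pieces. The pieces together contribute at least
$$\frac{S_0}{y'}+3Q-(Q+1)\ \ge\ r_0-S_0\tau+Q.$$

Every other old gap, of length $S$ and reference count $r$, contributes at least $r-S\tau$. This is Lemma 11(b) with $Z=J'_a$. Summing and using (10), we get $N_{97Q}\ge k-n\tau+Q\ge k$. ∎

The last lemma shows that the algorithm cannot stop early.

**Lemma 14.** Consider a state of depth $j<L$ and a set $T$ of at most $n/4$ vertices. For some $v\notin T$, adding the mark set $M_j=\{v\}$ in (5) strictly lowers the optimal $k$-link weight.

*Proof.* Put $a=a_j$, and define $y,m,\lambda$ as before. At least $3n/8$ vertices lie in an unused slot at distance at least $8m\ell$ from both of its ends. Choose such a vertex $v\notin T$.

Let $[u,u']$ be the gap containing $v$. Let $r$ be its reference count, and put $\bar x=(u'-u)/r$. By (9) and Lemma 11(a), $\bar x\in J'_a$.

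Let $r_1$ be an integer nearest to $(v-u)/\bar x$, and put $r_2=r-r_1$. Then $r_2$ is within $1/2$ of $(u'-v)/\bar x$. Since $\bar x\le2\ell$, both $r_1$ and $r_2$ are at least $3m$. The averages $(v-u)/r_1$ and $(u'-v)/r_2$ therefore differ from $\bar x$ by at most $\bar x/(6m)\le\lambda/3$. As $|\bar x-y|\le8\lambda/K$, both averages lie in $J_a$.

We can thus replace the reference path on $[u,u']$ by an $r$-edge path through $v$ with all steps in $J_a$. The result has $k$ edges and still collects all old marks. The only coefficients that can increase belong to kinks strictly inside $J_a$, and the new reward $R_a$ outweighs them. So its weight in the new graph is less than the weight of the reference path in the old graph. By Lemma 12, the latter was the old optimum. ∎

### 5.4 Proof of Proposition 9

Say that a query $(u,v)$ is *in* a node $a$ if $v-u\in J_a$. Call $v$ the *head* of the query. The adversary starts at depth $0$ and always answers according to its current marked graph.

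At depth $j<L$, it waits until the total number of queries in $a_j$, counted from the start of the computation, reaches $n/2048$. The children of $a_j$ have disjoint ranges, so some child $a'$ has at most $n/4096$ queries in it. The adversary moves to $a'$ by Lemma 13, taking $T$ to be the set of heads of the queries in $a_j$.

This move changes only edges with head in $M_j$ and step in $J_{a_j}$. None of them has been queried, so all earlier answers remain valid.

Suppose the algorithm stops at a depth $j<L$. Let $T$ consist of the heads of the queries in $a_j$, together with the vertices of the output path if there is one. Then $|T|\le n/2048+k+1\le n/4$. Lemma 14 gives a second Monge graph that agrees with all the answers and has a smaller optimum. An output path has the same weight in both graphs. So the output, whether a path or a value, is wrong for at least one of them.

A correct algorithm must therefore drive the adversary to depth $L$. Each of the $L$ moves requires at least $n/4096$ new queries. ∎

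### 5.5 Proof of Theorem 3

Now let $1<k<n$ be arbitrary, and put $d=n-k$.

*The linear term.* Answer every query with $0$. Suppose some interior vertex $v$ is never the head of a query. Adding $1$ or $-1$ to all edges entering $v$ gives a Monge graph consistent with the answers. Some $k$-link paths visit $v$ and others avoid it, so one of these two changes invalidates the output. Hence at least $n-1$ queries are needed. This also proves the theorem for bounded $h$.

*The main term.* For large $h$, choose the largest $L$ with
$$k_0:=(2^{13}L)^{L+2}\le\sqrt h.$$
Then $L=\Theta(\log h/\log\log h)$. Put
$$g=\lfloor d/k_0^2\rfloor\ge1,\qquad n_0=gk_0^2,\qquad p=k-k_0\ge1.$$
We have $d/2\le n_0\le d$ and $n_0+p<n$.

The proof of Proposition 9 with parameters $L,g$ uses a finite family of graphs on $0,\dots,n_0$. Let $W$ bound the absolute values of their weights, and fix $M>2nW$. Extend any member $w_0$ of this family to $0,\dots,n$ by
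$$w(u,v)=w_0\big(\min(u,n_0),\min(v,n_0)\big)+\gamma(v),$$
where $w_0(n_0,n_0)=0$ and
$$\gamma(v)=\begin{cases}-M,&n_0\le v<n_0+p,\\ +M,&n_0+p\le v<n,\\ 0,&\text{otherwise.}\end{cases}$$
Inequality (6) is inherited from $w_0$ when $v<n_0$, and it holds with equality when $v\ge n_0$. So the extension is Monge.

By the choice of $M$, an optimal $k$-link path visits every vertex with $\gamma=-M$ and no vertex with $\gamma=+M$. It therefore has exactly $p$ edges after $n_0$. Its first $k_0$ edges form an optimal $k_0$-link path for $w_0$, and the two optimal values differ by $pM$.

Each query to $w$ needs at most one query to $w_0$. The adversary of Proposition 9 therefore forces at least
$$\frac{Ln_0}{4096}=\Omega\Big(d\,\frac{\log h}{\log\log h}\Big)$$
queries. ∎

## 6. Open questions

We do not know whether expected linear time is possible for every $k$. A factor $O(\log\log(h+4))$ also remains between Theorems 2 and 3. Finally, the lower bound is for general Monge graphs and uses integer weights of superpolynomial magnitude. It does not rule out faster deterministic algorithms for the particular weights that arise in clustering or coding.

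## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2 (1987), 195–208.
2. A. Aggarwal, B. Schieber and T. Tokuyama. Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. *Discrete & Computational Geometry* 12 (1994), 263–280.
3. W. Bein, L. Larmore and J. Park. The $d$-edge shortest-path problem for a Monge graph. Sandia National Laboratories, 1992.
4. S. Chi and J. Lian. A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs. arXiv:2611.37194, 2026.
5. R. Floyd and R. Rivest. Expected time bounds for selection. *Communications of the ACM* 18 (1975), 165–172.
6. Z. Galil and K. Park. A linear-time algorithm for concave one-dimensional dynamic programming. *Information Processing Letters* 33 (1990), 309–311.
7. B. Schieber. Computing a minimum weight $k$-link path in graphs with the concave Monge property. *Journal of Algorithms* 29 (1998), 204–222.
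8. J. Z. Wan. Finding a shortest $M$-link path in a Monge directed acyclic graph. arXiv:2408.00227, 2024.
9. R. Wilber. The concave least-weight subsequence problem revisited. *Journal of Algorithms* 9 (1988), 418–425.
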